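\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}

\title[Nodal radial solutions of the SPS problem]{A short proof of the existence of nodal radial solutions for the Schr\"odinger-Poisson-Slater problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ianni's theorem that, for every exponent $q\in[3,5)$, the Schr\"odinger-Poisson-Slater system in $\R^3$ has radial solutions with any prescribed number of changes of sign. The solutions come from a single minimization under inequality constraints. The same argument covers the cubic and the supercubic case, the whole space and the Dirichlet problem in balls.
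\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Schr\"odinger-Poisson-Slater (SPS) system
\begin{equation}\label{SPS}
\begin{cases}
-\Delta u+u+\phi u=|u|^{q-1}u &\text{in }\R^3,\\
-\Delta\phi=u^2 &\text{in }\R^3,\\
\phi(x)\to0 &\text{as }|x|\to\infty.
\end{cases}
\end{equation}
In physics it describes standing waves of charged particles which repel each other through the potential $\phi$, with the power term modelling exchange effects (see \cite{BF,SS}).

On the mathematical side, the exponent $q$ is decisive. Nontrivial solutions of finite energy exist exactly when $q\in(2,5)$ \cite{DM,Ruiz}, and in this range infinitely many of them are radial \cite{AR}. Their nodal structure was studied by Ianni \cite{Ianni}, whose main theorem is the following.

\begin{theorem}\label{thmSpace}
Assume $3\le q<5$ and let $k\ge2$ be an integer. Then \eqref{SPS} has a pair of classical radial solutions $(\pm u,\phi)$, with $u\in H^1(\R^3)$, such that $u$ has exactly $k-1$ changes of sign as a function of $r=|x|$.
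\end{theorem}

She deduced it from a result for the Dirichlet problem
\begin{equation}\label{ball}
\begin{cases}
-\Delta u+u+u\displaystyle\int_{\B_R}\frac{u^2(y)}{|x-y|}\,dy=|u|^{q-1}u &\text{in }\B_R,\\
u=0 &\text{on }\partial\B_R
\end{cases}
\end{equation}
in the ball of radius $R$. Its energy functional $E$ is given by \eqref{energy} below.

\begin{theorem}\label{thmBall}
Assume $3\le q<5$ and let $k\ge 2$ be an integer. For each $R\ge1$, problem \eqref{ball} has a pair of classical radial solutions $\pm u$ with exactly $k-1$ changes of sign as functions of $r$, and $E(\pm u)\le C_k$ with $C_k$ independent of $R$.
\end{theorem}

Our purpose is to give a simpler proof of these two theorems. Two approaches are available in the literature. The one in \cite{Ianni}, modelled on \cite{WW}, uses the parabolic flow in $\B_R$, the monotonicity of the number of zeros and the Krasnoselskii genus, and then lets $R\to\infty$.

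The other approach is closer to ours. It is the gluing method of Nehari \cite{Nehari}, Cao and Zhu \cite{CZ} and Bartsch and Willem \cite{BWi}, which Kim and Seok \cite{KS} adapted to \eqref{SPS} for $3<q<5$. One fixes the nodal radii and solves a coupled system on the corresponding annuli, by minimizing on a Nehari manifold. One then studies the minimal energy as a function of the radii and minimizes it again. Finally, a comparison argument shows that the derivatives match at the optimal radii (the scheme is also described in \cite{HYY}). When $q=3$ it is no longer true that any $k$ functions with disjoint supports can be multiplied by constants so as to lie on the Nehari manifold. Tang, Guo and Wang \cite{TGW} extended the result of \cite{KS} to this case by means of Miranda's theorem and a blow-up analysis.

The proof below rests on two observations.
\begin{itemize}
\item If the Nehari identities are relaxed to inequalities, the constraint becomes weakly closed, even with free radii, and the direct method gives a minimizer $u$. The identities then hold at $u$ because the interaction is repulsive.
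\item If $u+\eps\psi$ can be cut into $k$ pieces whose energy integrals are within $O(\eps)$ of those of $u$, then $E(u+\eps\psi)\ge E(u)-C\eps^2$, and so $E'(u)\psi=0$. This one fact gives the equation both between the nodes and across them.
\end{itemize}
Thus we need no flow, genus, degree or deformation, no global projection onto the Nehari manifold, no auxiliary function of the radii, and no limit in $R$ or in $q$. Besides Strauss' compact embedding and standard elliptic regularity, the tools are the implicit function theorem in $\R^k$ and uniqueness for linear ordinary differential equations.

Several ingredients are borrowed. The diagonal dominance in Lemma \ref{test} is the property used in \cite{KS} and \cite{TGW}, and the scaling in Lemma \ref{nonempty} is that of Ruiz \cite{Ruiz}. Minimization over functions with free nodal radii, followed by a deformation argument, was used for local equations by Liu and Wang \cite{LW}. Nehari inequalities for weak limits are a familiar intermediate step in the construction of least energy nodal solutions, for which see \cite{AS,WZ}. That nodal constraints behave better at regular functions was exploited by Bartsch and Weth \cite{BWe}.

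Section \ref{secPrel} fixes the setting, Section \ref{secMin} solves the minimization problem, and Section \ref{secProof} shows that the minimizer is the required solution.

\section{Notations and preliminaries}\label{secPrel}

We fix $q\in[3,5)$, $k\ge2$ and $R\in[1,\infty]$, where $\B_\infty=\R^3$. Let $H$ be the space of radial functions in $H^1_0(\B_R)$, extended by zero to $\R^3$, with norm $\|u\|^2=\int(|\nabla u|^2+u^2)$. By Strauss \cite{Strauss}, $H$ embeds compactly in $L^{q+1}(\R^3)$.

We identify $u\in H$ with its profile $r\mapsto u(r)$, which lies in $H^1_{\rm loc}(0,\infty)$ and is therefore continuous on $(0,\infty)$. If $u(\rho)=0$, then cutting $u$ along the sphere $|x|=\rho$ produces two elements of $H$.

Set $\kappa=1/(4\pi)$ if $R=\infty$ and $\kappa=1$ otherwise, and let
\[
\phi_u(x)=\kappa\int\frac{u^2(y)}{|x-y|}\,dy .
\]
We have $|x|^{-1}\in L^2+L^4$, and $vw\in L^2\cap L^{4/3}$ for $v,w\in H$. Hence $|x|^{-1}*(vw)$ is continuous, tends to zero at infinity, and is bounded by $C\|v\|\|w\|$. In particular $\phi_u$ is radial, continuous and bounded, and
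\begin{equation}\label{energy}
E(u)=\frac12\|u\|^2+\frac14\int\phi_uu^2-\frac1{q+1}\int|u|^{q+1}
\end{equation}
defines an even $C^1$ functional on $H$, with
\[
E'(u)\psi=\int\big(\nabla u\cdot\nabla\psi+h_u\,u\psi\big),\qquad h_u:=1+\phi_u-|u|^{q-1}.
\]

Suppose that $E'(u)\psi=0$ for all radial $\psi\in C_c^\infty(\B_R)$. The last integral is unchanged when a test function is replaced by its spherical mean, so $u$ is a weak solution of $-\Delta u+h_uu=0$ in $\B_R$. As $\phi_u$ is bounded and $q<5$, the usual $L^p$ bootstrap and Schauder theory (see \cite{GT}) show that $u$ and $\phi_u$ are $C^2$ in $\B_R$, with $-\Delta\phi_u=4\pi\kappa u^2$. Thus $(u,\phi_u)$ is a classical solution of \eqref{SPS} if $R=\infty$, and $u$ is a classical solution of \eqref{ball} if $R<\infty$.

\section{The associated minimization problem}\label{secMin}

We call $\bu=(u_1,\dots,u_k)\in(H\setminus\{0\})^k$ a \emph{chain} if there are radii
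\[
0=r_0<r_1<\dots<r_k=R
\]
such that $u_i(r)=0$ for $r\notin(r_{i-1},r_i)$. Its \emph{sum} is $u=u_1+\dots+u_k$. Its \emph{coefficients} are the numbers
\[
a_i=\|u_i\|^2,\qquad b_{ij}=b_{ji}=\int\phi_{u_j}u_i^2\ge0,\qquad c_i=\int|u_i|^{q+1},
\]
which we collect in a vector $z(\bu)$. We define
\begin{align*}
N_i(\bu)&:=E'(u)u_i=a_i+\sum_jb_{ij}-c_i,\\
J(\bu)&:=E(u)-\frac14\sum_iN_i(\bu)=\sum_i\Big(\frac{a_i}{4}+\frac{q-3}{4(q+1)}\,c_i\Big),
\end{align*}
and consider the problem
\[
m:=\inf_{\M}J,\qquad \M:=\{\text{chains }\bu:\ N_i(\bu)\le0\text{ for }i=1,\dots,k\}.
\]

\begin{lemma}\label{nonempty}
$\M$ is nonempty, and $m\le C_k$ with $C_k$ independent of $R$.
\end{lemma}

\begin{proof}
Choose nonzero radial functions $w_i\in C_c^\infty(\{i-1<k|x|<i\})$. For $\lambda\ge1$ the functions $\lambda^2w_i(\lambda x)$ form a chain supported in $\B_1$. Its coefficients $a_i$ and $b_{ij}$ are $O(\lambda^3)$, while $c_i=\lambda^{2q-1}\int|w_i|^{q+1}$. Since $2q-1>3$, it belongs to $\M$ for some large $\lambda$ which does not depend on $R$.
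\end{proof}

\begin{proposition}\label{minimizer}
The infimum $m$ is attained at a chain $\bu$ such that $(-1)^{i-1}u_i\ge0$ and $N_i(\bu)=0$ for all $i$. In particular $E(u)=m$.
\end{proposition}

\begin{proof}
Let $\bu^n$ be a minimizing sequence, with radii $r_i^n$. Since $J\ge\frac14\sum_i a_i$, we may assume that $u_i^n\to u_i$ weakly in $H$, strongly in $L^{q+1}$ and almost everywhere, and that $r_i^n\to r_i\in[0,R]$ (a priori $r_i=\infty$ is allowed when $R=\infty$).

On $\M$ the constraint and Sobolev's inequality give $0<a_i\le c_i\le Ca_i^{(q+1)/2}$. So $a_i$, and with it $c_i$, is bounded away from zero on $\M$, and therefore $u_i\neq0$. As $u_i$ is continuous and vanishes almost everywhere outside $[r_{i-1},r_i]$, we get that $r_{i-1}<r_i$ and that $\bu$ is a chain. Along the sequence $c_i$ converges, $a_i$ is weakly lower semicontinuous, and $b_{ij}$ is lower semicontinuous by Fatou's lemma. Hence $\bu\in\M$ and $J(\bu)=m$. Replacing $u_i$ by $(-1)^{i-1}|u_i|$ does not alter the coefficients.

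Suppose that $N_i(\bu)<0$ for some $i$, and replace $u_i$ by $tu_i$ with $t<1$ close to $1$. Then $N_i$ stays negative, and for $j\ne i$ the value of $N_j$ changes by $(t^2-1)b_{ij}\le0$. The new chain is thus in $\M$ and has a smaller value of $J$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{thmSpace} and Theorem \ref{thmBall}}\label{secProof}

From now on $\bu$ is the chain given by Proposition \ref{minimizer}, $u$ is its sum and $r_0,\dots,r_k$ are its radii.

\begin{lemma}\label{test}
Let $\psi\in H$. Assume that, for all small $\eps\neq0$, the function $u+\eps\psi$ is the sum of a chain $\bv^\eps$ with $z(\bv^\eps)=z(\bu)+O(\eps)$. Then $E'(u)\psi=0$.
\end{lemma}

\begin{proof}
For $s\in(0,\infty)^k$ and $z=(a_i,b_{ij},c_i)$ with $b_{ij}=b_{ji}$, consider the smooth function
\[
F(s,z)=\frac12\sum_ia_is_i+\frac14\sum_{i,j}b_{ij}s_is_j-\frac1{q+1}\sum_ic_is_i^{(q+1)/2}.
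\]
If $\bv$ is a chain and $\bw=(\sqrt{s_1}\,v_1,\dots,\sqrt{s_k}\,v_k)$, then
\begin{equation}\label{fibre}
E(w)=F(s,z(\bv)),\qquad N_i(\bw)=2s_i\,\partial_{s_i}F(s,z(\bv)).
\end{equation}
Let $\one=(1,\dots,1)$. At the point $(\one,z(\bu))$ we have $\nabla_sF=0$ and
\[
2\,\partial_{s_i}\partial_{s_j}F=b_{ij}-\frac{q-1}{2}\,c_i\,\delta_{ij}.
\]
This matrix is strictly diagonally dominant, hence invertible, because $q\ge3$ and $N_i(\bu)=0$ give
\[
\frac{q-1}{2}\,c_i\ \ge\ c_i=a_i+\sum_jb_{ij}\ >\ \sum_jb_{ij}.
\]

Write $z^\eps=z(\bv^\eps)$. By the implicit function theorem there is $s^\eps=\one+O(\eps)$ with $\nabla_sF(s^\eps,z^\eps)=0$. By \eqref{fibre}, the chain $\bw^\eps$ with components $\sqrt{s_i^\eps}\,v_i^\eps$ satisfies $N_i(\bw^\eps)=0$ for all $i$. It therefore belongs to $\M$, and
\[
F(s^\eps,z^\eps)=E(w^\eps)=J(\bw^\eps)\ge m=E(u).
\]
Taylor's formula for $F(\cdot,z^\eps)$ at its critical point $s^\eps$ now yields
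\[
E(u+\eps\psi)=F(\one,z^\eps)\ge F(s^\eps,z^\eps)-C\eps^2\ge E(u)-C\eps^2 .
\]
Since $\eps$ may have either sign, $E'(u)\psi=0$.
\end{proof}

\begin{proposition}\label{critical}
The zeros of $u$ in $(0,R)$ are exactly $r_1,\dots,r_{k-1}$, and $u$ changes sign at each of them. Moreover $E'(u)\psi=0$ for every radial $\psi\in C_c^\infty(\B_R)$.
\end{proposition}

\begin{proof}
\textbf{STEP 1.} \emph{We have $(-1)^{i-1}u>0$ in $(r_{i-1},r_i)$ for $i=1,\dots,k$, and there is $\delta>0$ such that}
\begin{equation}\label{slope}
\delta\le(-1)^iu'(r)\le1/\delta\qquad\text{for }\ 0<|r-r_i|<\delta,\quad i=1,\dots,k-1.
\end{equation}

If $\psi$ is smooth, radial and compactly supported in $\{r_{i-1}<|x|<r_i\}$, then Lemma \ref{test} applies with $\bv^\eps=(u_1,\dots,u_i+\eps\psi,\dots,u_k)$. Hence on $(r_{i-1},r_i)$ the function $u$ is a weak, and so a classical, solution of the linear equation
\[
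(r^2y')'=r^2h_u(r)\,y .
\]
The coefficient $h_u$ is continuous on all of $(0,\infty)$. Thus $u$ coincides on $(r_{i-1},r_i)$ with a solution $y_i\in C^2(0,\infty)$ of this equation. Since $u_i\ne0$, uniqueness for the Cauchy problem shows that all zeros of $y_i$ are simple. As $(-1)^{i-1}y_i\ge0$ on $(r_{i-1},r_i)$, none of them lies in this interval. For $1\le i\le k-1$, both $y_i$ and $y_{i+1}$ vanish at $r_i$, and their signs force $(-1)^iy_i'(r_i)>0$ and $(-1)^iy_{i+1}'(r_i)>0$. This gives \eqref{slope}.

\medskip
\noindent\textbf{STEP 2.} \emph{Lemma \ref{test} applies to every radial $\psi\in C_c^\infty(\B_R)$.}

\smallskip
Let $v=u+\eps\psi$ with $\eps\ne0$ small, and fix $L>\max|\psi|/\delta$. By \eqref{slope}, $v$ has opposite signs at the two points $r_i\pm L|\eps|$. So it has a zero $\rho_i$ with $|\rho_i-r_i|<L|\eps|$, for $i=1,\dots,k-1$. Cut $v$ at $\rho_1,\dots,\rho_{k-1}$ and call the $k$ pieces $\bv^\eps$.

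The coefficients of $\bv^\eps$ are the integrals of
\[
|\nabla v|^2+v^2,\qquad \kappa\,\frac{v^2(x)v^2(y)}{|x-y|},\qquad |v|^{q+1}
\]
over the new annuli, or over products of two of them. First replace $v$ by $u$ in these integrands. This changes them by $O(\eps)$ in $L^1$, by H\"older's inequality; for the second one the change is at most $\int(\phi_u+\phi_v)|v^2-u^2|$. Then move each $\rho_i$ back to $r_i$. This changes each integral by at most
\[
2\int_{S}\big(|\nabla u|^2+u^2+\phi_uu^2+|u|^{q+1}\big),\qquad
S=\bigcup_{i=1}^{k-1}\big\{x:\ \big||x|-r_i\big|<L|\eps|\big\},
\]
which is $O(\eps)$, since $|S|=O(\eps)$ and the integrand is bounded near the nodes by \eqref{slope}. Hence $z(\bv^\eps)=z(\bu)+O(\eps)$. In particular the pieces are nonzero, so $\bv^\eps$ is a chain, and Lemma \ref{test} gives $E'(u)\psi=0$.
\end{proof}

By Proposition \ref{critical} and Section \ref{secPrel}, the functions $\pm u$ are classical radial solutions with exactly $k-1$ changes of sign. Taking $R=\infty$ and $\phi=\phi_u$ proves Theorem \ref{thmSpace}. Taking $R<\infty$ proves Theorem \ref{thmBall}, since $E(\pm u)=m\le C_k$ by Proposition \ref{minimizer} and Lemma \ref{nonempty}.

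\begin{remark}
Any solution in $H$ with at least $k-1$ changes of sign can be cut into a chain with all $N_i=0$. So $u$ has the least energy among such solutions.
\end{remark}

\begin{remark}
The assumption $q\ge3$ is used for the sign of the coefficient of $c_i$ in $J$ and for the diagonal dominance in Lemma \ref{test}. As in \cite{Ianni}, the range $2<q<3$ is not covered.
\end{remark}

\end{document}
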